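\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Time-uniform concentration bounds for iterative algorithms\\ under minimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham, Rinaldo and Sarkar proved a time-uniform bound of order $\log\log t/t$ for nonnegative processes $L_t$ that satisfy a Robbins--Siegmund type recursion with bounded or sub-Gaussian noise coefficients. They asked which moment conditions this rate requires. We show that, in a noise term $\xi_t\eta_t^{1/2+c}L_{t-1}^{d}$, it suffices that the coefficient be dominated by a variable with a finite moment of order $1/(c+d-1/2)$. For the leading term this means finite variance. Our bound is nonasymptotic, uses explicit step sizes $\eta_t$, and has the optimal leading constant up to a factor $1+\ve$. We also find the exact range of exponents allowed in the recursion. Outside this range, or with any smaller moment order, the rate can fail under every deterministic step-size schedule. Applications include stochastic gradient descent with finite variance and Oja's algorithm for $k$-PCA with a finite fourth moment.
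\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic iterative algorithm is often stopped at a time that depends on what it has produced so far. A guarantee for its loss $L_t$ should then hold for all $t$ on a single event of high probability. Pham, Rinaldo and Sarkar \cite{PRS} gave a general way to obtain such guarantees. They consider recursions
\[
L_t\le (1-C_1\eta_t)L_{t-1}+U_t,
\]
in which the conditional mean and the size of $U_t$ are bounded by sums of monomials in the step size $\eta_t$ and in $L_{t-1}$. Their main theorem says that, for each $\delta\in(0,e^{-2})$, there are $M,r>0$ and step sizes of order $1/t$ such that $\P(L_0\le r)\ge1-\delta$ implies
\begin{equation}\label{prs}
\P\left(\forall t\ge0:\ L_t\le M\,\frac{\log(1/\delta)+\log\log(t+10)}{t+10}\right)\ge1-2\delta .
\end{equation}
There the noise coefficients must be bounded or conditionally sub-Gaussian. The step sizes are not explicit, and $M$ and $1/r$ grow polylogarithmically in $1/\delta$. The authors ask which moment conditions on the coefficients preserve the rate $\log\log t/t$. They leave the sub-exponential and sub-Weibull cases open, so their theorem does not cover Oja's algorithm with Gaussian data.

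For a sample mean, finite variance is necessary and sufficient for the law of the iterated logarithm (LIL) \cite{HW,Str}. We prove the corresponding statement for these recursions. Our contributions are as follows.
\begin{itemize}
\item Theorem~\ref{main} proves a sharper form of \eqref{prs} with a finite variance for the leading noise coefficient and a moment of explicit order at most two for each of the others. The step sizes are $\gamma/(\lambda(t+N))$. The constant $M$ no longer depends on $\delta$, and neither does $r$ when the noise grows at most linearly in $L_{t-1}$.
\item Theorem~\ref{converse} shows that our range of exponents cannot be enlarged and that none of our moment orders can be lowered, whatever the step sizes.
\item Theorem~\ref{lower} shows that our leading constant is optimal among all deterministic schedules. For the Robbins--Monro scheme with i.i.d.\ noise, it also shows that finite variance is necessary.
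\item We apply the bounds to SGD without clipping or smoothness, and to streaming $k$-PCA, another extension proposed in \cite{PRS}.
\end{itemize}
Section~\ref{sec:main} states the main results and Section~\ref{sec:app} gives the applications and the lower bound. Section~\ref{sec:outline} explains the method and Section~\ref{sec:concl} lists what remains open. The proofs follow.

\subsection{Related results}

For smooth strongly convex SGD with sub-Gaussian noise, Chen, Feng and Wang \cite{CFW} obtain the rate $(\log\log t+\log(1/\delta))/t$ with explicit steps. They also prove a lower bound of order $\log\log t/t$ for all first-order methods. Bonnerjee and Ramdas \cite{BR} construct observable, data-adaptive envelopes for many algorithms, including Oja's, from sub-$\psi$ conditions on the noise. Concentration for contractive stochastic approximation is studied in \cite{CMZ} and, with heavy tails, in \cite{AMZ}. A stopping-time method for stochastic recursions appears in \cite{CSWY}, and fixed-time bounds for streaming $k$-PCA in \cite{HNW}. To our knowledge, these works do not identify the moment conditions for \eqref{prs}.

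The LIL for smooth finite-dimensional stochastic approximation is classical \cite{GK,Ker,Pel}, so in that setting our almost sure constant is not new. Those results are asymptotic and linearize the algorithm at its limit. Here the only information is a scalar inequality for the loss.

We borrow the truncation in de Acosta's proof of the Hartman--Wintner theorem \cite{dA} and the usual peeling over geometric epochs (see \cite{HRMS}). Our passage to $\sqrt{L_t}$ is in the spirit of the treatment of norms of vector martingales in \cite{Pin}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

All processes are adapted to a filtration $\{\F_t\}$, and $\E_{t}$, $\P_t$ denote conditioning on $\F_t$. We use Freedman's inequality \cite{Fre} in the following form. If a martingale $M_n$ starts at $0$, has increments bounded in absolute value by $b>0$, and has total predictable variation at most $v$, then
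\begin{equation}\label{freedman}
\P\Big(\sup_n M_n>\sqrt{2vx}+bx\Big)\le e^{-x}\qquad\text{for all }x>0.
\end{equation}

\subsection{A quantitative Robbins--Siegmund lemma under minimal moments}

The first assumption is a local, one-sided version of the recursion in \cite{PRS}, with random coefficients.

\begin{assumption}[Recursion]\label{A1}
The processes $L_t$ and $\xi_{t,0},\dots,\xi_{t,m}$ are nonnegative, and the step sizes $\eta_t>0$ are deterministic. There are constants $\bar r,C_1,C_3>0$ and $C_2,A_i,a_i,b_i,c_i,d_i\ge0$ such that, almost surely on $\{L_{t-1}\le\bar r\}$,
\begin{align}
L_t&\le(1-C_1\eta_t)L_{t-1}+U_t,\label{rec}\\
\E_{t-1}U_t&\le C_2\eta_t^2+\sum_{i=1}^mA_i\eta_t^{1+a_i}L_{t-1}^{b_i},\label{mean}\\
|U_t|&\le\xi_{t,0}\,\eta_t\sqrt{L_{t-1}}+\sum_{i=1}^m\xi_{t,i}\,\eta_t^{1/2+c_i}L_{t-1}^{d_i},\qquad \E_{t-1}\xi_{t,0}^2\le C_3^2.\label{size}
\end{align}
\end{assumption}

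We set $\xi_{t,i}=0$ off this event. On it, $U_t\ge-L_{t-1}$, so the conditional mean in \eqref{mean} is well defined.

\begin{assumption}[Exponents]\label{A2}
For each $1\le i\le m$, we have $a_i+b_i\ge1$ and $(a_i,b_i)\ne(0,1)$. Moreover, either $c_i+d_i>1$, or $c_i+d_i=1$ and $d_i<1/2$.
\end{assumption}

The pairs $(a_i,b_i)=(0,1)$ and $(c_i,d_i)=(1/2,1/2)$ are omitted only because they duplicate $C_1\eta_tL_{t-1}$ and the leading noise term.

\begin{assumption}[Moments]\label{A3}
Let $p_0=2$, $p_i=1/(c_i+d_i-1/2)$ for $i\ge1$, and $\chi_t=\max_{0\le i\le m}\xi_{t,i}^{p_i}$. There is a random variable $\chi\ge0$ with $\E\chi<\infty$ such that, for all $t$ and $x$, $\P_{t-1}(\chi_t>x)\le\P(\chi>x)$ almost surely.
\end{assumption}

Equivalently, each $\xi_{t,i}$ is conditionally dominated in distribution by a fixed variable with a finite moment of order $p_i\le2$. A uniform bound on $\E_{t-1}[\chi_t\log^2(e+\chi_t)]$ is sufficient. In particular, the hypotheses of Theorems 1 and 1A of \cite{PRS} imply all three assumptions. Put
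\[
\Lambda(u):=\E[\chi\one_{\{\chi>u\}}],\qquad \lambda:=C_1-\sum_{i:\,a_i=0}A_i\bar r^{\,b_i-1}.
\]
Then $\Lambda(u)\to0$ as $u\to\infty$, and $\lambda\to C_1$ as $\bar r$ is decreased to $0$.

\begin{thm}\label{main}
Suppose $\lambda>0$. Fix $\gamma>1$, $\ve\in(0,(\gamma-1)/2)$, $r_0\in(0,\bar r)$ and $H\ge1$, and set
\[
K:=\frac{\gamma^2C_3^2}{2(\gamma-1)\lambda^2}.
\]
There is $C\ge1$, depending only on these numbers, the constants in Assumption~\ref{A1} and $\E\chi$, with the following property. Let $\delta\in(0,1/e]$, and let $N$ be an integer such that
\[
u:=\frac{N}{C\log^C(1/\delta)}\ge1.
\]
Let Assumptions~\ref{A1}--\ref{A3} hold with $\eta_t=\gamma/(\lambda(t+N))$. Let $r\in[0,r_0]$, and if some $d_i>1$ assume also that $r\le H/N$. Then the probability that $L_0\le r$ and
\begin{equation}\label{bound}
\sqrt{L_t}\le(1+\ve)\left[\sqrt r\Big(\frac N{t+N}\Big)^{\gamma/2-\ve}+\sqrt{K\,\frac{\log(1/\delta)+\log\log\big(e(t+N)/N\big)+C}{t+N}}\,\right]
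\end{equation}
fails for some $t\ge0$ is at most $\delta+C\Lambda(u)$.
\end{thm}

The constant $K$ is smallest at $\gamma=2$. Take this value and $r=1/N$, replace $\delta$ by $\delta/2$, and choose $N\ge10$ so large that $C\Lambda(u)\le\delta/2$. Squaring \eqref{bound} gives the following form of \eqref{prs}.

\begin{corollary}\label{cor:prs}
Suppose $\lambda>0$ and let $\ve>0$. There is $C'$, independent of $\delta$, such that the following holds for each $\delta\in(0,1/e]$ and all $N\ge N_0(\delta)$. Under Assumptions~\ref{A1}--\ref{A3} with $\eta_t=2/(\lambda(t+N))$, if $\P(L_0\le1/N)\ge1-\delta$, then
\[
\P\left(\forall t\ge0:\ L_t\le(1+\ve)\frac{2C_3^2}{\lambda^2}\cdot\frac{\log(1/\delta)+\log\log(t+10)+C'}{t+N}\right)\ge1-2\delta.
\]
\end{corollary}

{\it On the offset $N$.} The confidence level enters the schedule only through $N$. For bounded, sub-exponential or sub-Weibull coefficients, $N=\mathrm{polylog}(1/\delta)$ suffices. If $\E\chi^s<\infty$ for some $s>1$, then $N=\delta^{-1/(s-1)}\mathrm{polylog}(1/\delta)$ suffices.

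The term $\Lambda(u)$ cannot be substantially improved for this schedule. Consider $L_t=(Z_1+\dots+Z_t)^2/(t+N)^2$ with i.i.d.\ centered $Z_t$ and $r=0$, an instance of Section~\ref{sec:sgd}. For a suitable constant $D$, a single $t\le N$ with $Z_t^2>DN\log(1/\delta)$ violates \eqref{bound} at time $t-1$ or $t$. For Pareto tails, the probability of this matches $\min\{1,\Lambda(u)\}$ up to constants and powers of $\log(1/\delta)$.

{\it On the initial condition.} If all $d_i\le1$, any fixed $r<\bar r$ is allowed. Now suppose that the coefficients are bounded, that $a_i,c_i>0$, and that the recursion holds globally, as in the formal statement of \cite{PRS}. Then $\bar r$ is arbitrary, and on $\{L_{t-1}\le\bar r\}$ each $d_i>1$ can be replaced by $1$. In that case $L_0$ need not be small at all.

{\it On almost sure behavior.} A single schedule, with no dependence on $\delta$, yields the LIL with its exact constant.

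\begin{corollary}\label{cor:as}
Let Assumptions~\ref{A1}--\ref{A3} hold with $\eta_t=\gamma/(C_1(t+N))$, for any $\gamma>1$ and any integer $N\ge0$. Then, almost surely on $\{L_t\to0\}$,
\[
\limsup_{t\to\infty}\frac{tL_t}{\log\log t}\le\frac{\gamma^2C_3^2}{2(\gamma-1)C_1^2}.
\]
\end{corollary}

\subsection{Necessity of the conditions}

One term that violates Assumption~\ref{A2} or~\ref{A3} can destroy the rate, and no choice of step sizes restores it.

\begin{thm}\label{converse}
Fix one of the following terms:
\begin{enumerate}
\item[(i)] a term $\eta_t^{1+a}L_{t-1}^b$ in \eqref{mean}, with $a+b<1$;
\item[(ii)] a term $\eta_t^{1/2+c}L_{t-1}^d$ in \eqref{size}, with $c+d<1$, or with $c+d=1$ and $d>1/2$;
\item[(iii)] a term $\xi_t\eta_t^{1/2+c}L_{t-1}^d$ in \eqref{size}, with $c+d\ge1$ and $p=1/(c+d-1/2)$, where we require only that $\E_{t-1}\xi_t^p\le1$ and that $\xi_t^p$ be conditionally dominated by some $\chi$ with $\E[\chi/(\log\log(\chi+10))^9]<\infty$.
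\end{enumerate}
Let $\{\eta_t\}$ be any deterministic sequence in $(0,1/2]$, and let $r\in(0,1]$. There is a process with $L_0=r$ that satisfies Assumption~\ref{A1} with $C_1=\bar r=1$, in which all other terms obey Assumption~\ref{A2} and have constant coefficients, such that
\[
\limsup_{t\to\infty}\frac{tL_t}{\log\log t}=\infty\quad\text{almost surely.}
\]
The constants, the exponents and the law of $\chi$ can be chosen independently of $\{\eta_t\}$ and $r$.
\end{thm}

Parts (i) and (ii) show that the range in Assumption~\ref{A2} is exact. Part (iii), which includes the leading term $c=d=1/2$, shows that no $p_i$ can be lowered. It also shows that domination cannot be replaced by a bound on $\E_{t-1}\xi_{t,i}^{p_i}$.

\section{Applications}\label{sec:app}

\subsection{SGD algorithms}\label{sec:sgd}

Let $F$ be $\mu$-strongly convex on a closed convex subset $\mathcal X$ of a separable Hilbert space, with minimizer $x^*$. Let $g(x)$ be a measurable choice of subgradient with $\|g(x)\|^2\le B^2(1+\|x-x^*\|^2)$. Starting from a fixed $x_0\in\mathcal X$, set
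\[
x_t=\mathrm{Proj}_{\mathcal X}\big(x_{t-1}-\eta_t(g(x_{t-1})+Z_t)\big).
\]
Assume that $\E_{t-1}Z_t=0$, that $\E_{t-1}\langle v,Z_t\rangle^2\le\sigma^2$ for all unit vectors $v$, and that $\|Z_t\|$ is conditionally dominated by a square-integrable variable.

\begin{corollary}\label{cor:sgd}
Let $L_t=\|x_t-x^*\|^2$ and $\eta_t=1/(\mu(t+N))$. Theorem~\ref{main} applies with $\gamma=2$, $K=2\sigma^2/\mu^2$ and $r=L_0$. Moreover, for every $N$, $\limsup_t tL_t/\log\log t\le2\sigma^2/\mu^2$ almost surely.
\end{corollary}

Indeed, $\langle g(x),x-x^*\rangle\ge\mu\|x-x^*\|^2$, so \eqref{rec} holds with $C_1=2\mu$ and
\[
U_t=-2\eta_t\langle Z_t,x_{t-1}-x^*\rangle+2\eta_t^2\big(\|Z_t\|^2+B^2(1+L_{t-1})\big).
\]
For any $\bar r$, the assumptions hold with $C_3=2\sigma$, $A_1=0$ and $(c_1,d_1)=(3/2,0)$, for which $p_1=1$. The Robbins--Siegmund lemma \cite{RS} gives $L_t\to0$ almost surely, so Corollary~\ref{cor:as} applies.

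\subsection{Oja's algorithm for PCA}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors with $\E\|X\|^4<\infty$. Let $\Sigma=\E XX^\top$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, with gap $\rho=\lambda_k-\lambda_{k+1}>0$. Oja's algorithm maintains a $k$-dimensional subspace, with orthogonal projector $\Pi_t$, and at step $t$ replaces it by its image under $I+\eta_tX_tX_t^\top$.

Let $P$ project onto the orthogonal complement of the top $k$ eigenvectors. The loss $L_t=\tr(P\Pi_t)$ is the sum of the squared sines of the principal angles to the top eigenspace. Let $\nu>0$ satisfy $\E(X^\top BX)^2\le\nu^2\|B\|_F^2$ whenever $B=PB(I-P)$. For centered Gaussian data, $\nu^2=\lambda_1\lambda_{k+1}$ works.

\begin{prop}\label{prop:oja}
The loss satisfies \eqref{rec} with $C_1=2\rho$, where
\begin{align*}
\E_{t-1}U_t&\le2\rho\eta_tL_{t-1}^2+3\eta_t^2\E\|X\|^4,\\
|U_t|&\le\xi_{t,0}\eta_t\sqrt{L_{t-1}}+2(\|X_t\|^2+\rho)\eta_tL_{t-1}+3\|X_t\|^4\eta_t^2,
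\end{align*}
with $\xi_{t,0}\le2\|X_t\|^2$ and $\E_{t-1}\xi_{t,0}^2\le4\nu^2$.
\end{prop}

Here $p_1=p_2=1$, so Assumption~\ref{A3} follows from the fourth moment.

\begin{corollary}
Let $0<r<\bar r<1$ and $\eta_t=1/((1-\bar r)\rho(t+N))$. Theorem~\ref{main} applies to Oja's algorithm with $\gamma=2$ and $K=2\nu^2/((1-\bar r)\rho)^2$. With $\eta_t=1/(\rho(t+N))$ and any $N$, we have $\limsup_t tL_t/\log\log t\le2\nu^2/\rho^2$ almost surely on $\{L_t\to0\}$.
\end{corollary}

Theorem 3 of \cite{PRS} treats $k=1$, bounded data and $r=1/4$.

\subsection{The Robbins--Monro scheme and a lower bound}

\begin{thm}\label{lower}
Let $x_t=x_{t-1}-\eta_t(\mu x_{t-1}+Z_t)$, where $\mu>0$, the $Z_t$ are i.i.d.\ real variables, and $x_0$ is independent of them and has a bounded density. Let $\sigma^2=\E Z_1^2\in(0,\infty]$, and assume that $Z_1$ is symmetric or that $\sigma^2=\infty$. For every deterministic sequence $\eta_t\in[0,1/(2\mu)]$,
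\[
\limsup_{t\to\infty}\frac{t\,x_t^2}{\log\log t}\ge\frac{2\sigma^2}{\mu^2}\quad\text{almost surely.}
\]
\end{thm}

The choice $Z_t=\pm\sigma$ shows that the constant $2C_3^2/C_1^2$ is optimal among all these schedules, even for bounded coefficients. Together with Corollary~\ref{cor:sgd}, the theorem also shows that, for centered i.i.d.\ noise, some schedule attains the rate $\log\log t/t$ if and only if the variance is finite.

\section{Outline of the argument}\label{sec:outline}

Write $n=t+N$. The noise in \eqref{size} depends on the quantity that we want to bound. We remove this dependence at leading order by passing to $R_n=\sqrt{L_n+\kappa/n}$, for a constant $\kappa$, and using
\[
R_n\le R_{n-1}+\frac{R_n^2-R_{n-1}^2}{2R_{n-1}}.
\]
The division by $R_{n-1}$ cancels the factor $\sqrt{L_{n-1}}$. What remains is a linear recursion driven by a scalar martingale, and the upper bound in the LIL transfers with its constant.

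When $\eta_n$ and $L_{n-1}$ are of order $1/n$, the $i$th noise term has relative size $(\xi_{n,i}^{p_i}/n)^{1/p_i}$. It is comparable to the loss when $\chi_n\approx n$, and $\sum_n\P(\chi>n)$ is finite exactly when $\E\chi$ is. This explains Assumption~\ref{A3}.

Two further points let us reach the endpoint $p_i$. First, the bias caused by discarding large jumps is small because $L_n\ge0$. Second, we bound the variance of the higher-order terms through moments of the leading martingale. Using its LIL envelope there would cost a power of $\log\log n$ in the moment condition.

\section{Conclusion and discussion}\label{sec:concl}

We have determined which monomials and which power moments are compatible with the rate $\log\log t/t$, and the best leading constant. Some questions remain.
\begin{itemize}
\item \textbf{Finer integrability.} Theorems~\ref{main} and~\ref{converse} locate the threshold for the dominating variable $\chi$ only up to a power of $\log\log\chi$.
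\item \textbf{Lower-order constants.} We have not computed $C$. Envelopes such as those of \cite{BR} are better suited to numerical use.
\item \textbf{Cold starts.} For Oja's algorithm we do not analyze the time needed to reach $L_t<1$ from a random subspace when $k>1$, or optimize the dependence on $1-r$.
\end{itemize}

\section{Proof of Theorem \ref{main}}

We condition on $\{L_0\le r\}$, which preserves the assumptions, and index all processes by $n=t+N$. We may assume $\Lambda(u)\le1/C$, since otherwise there is nothing to prove. It suffices to treat small $\ve$ and to prove \eqref{bound} with the prefactor $1+O(\ve)$, where the implied constant depends only on $\gamma$. In particular, assume $\ve\le\min\{1,(\gamma-1)/4\}$ and $(1+\ve)^2r_0<\bar r$. Put
\[
\beta=\frac\gamma2-\ve>\frac12,\qquad \sigma=\frac{\gamma C_3}{2\lambda},\qquad \ell_s=A+\log(1/\delta)+\log\big(1+\log(s/N)\big)\quad(s\ge N).
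\]
Then $K=2\sigma^2/(\gamma-1)$. Constants $\kappa,\theta,A,C$ will be chosen in this order, with $A\ge 2$ and $C\ge A$ large. The letter $D$ denotes constants that may change between lines and do not depend on $A,C,N,\delta,r$. Since $N\ge C$, we may assume that $n$ is large. Differentiation gives
\begin{equation}\label{ell}
\ell_s\text{ is increasing},\qquad \ell_ss^{-1/A}\text{ is nonincreasing},\qquad \ell_N\le(A+1)\log(1/\delta).
\end{equation}
Assumption~\ref{A3} will be used as $\E_{n-1}f(\chi_n)\le\E f(\chi)$ for nondecreasing $f\ge0$.

\subsection{Step 1: Linearization}

Let $x\le\bar r$ and $\ve'>0$. If $a_i=0$, then $x^{b_i}\le\bar r^{\,b_i-1}x$. If $a_i>0$ and $b_i\ge1$, then $\eta^{a_i}x^{b_i}\le\ve'x$ for small $\eta$. If $b_i<1$ and $\eta\le1$, Young's inequality gives $\eta^{a_i}x^{b_i}\le\eta^{1-b_i}x^{b_i}\le\ve'x+D\eta$. Taking $\ve'$ small, we get, on $\{L_{n-1}\le\bar r\}$,
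\begin{equation}\label{drift}
(1-C_1\eta_n)L_{n-1}+\E_{n-1}U_n\le\Big(1-\frac{\gamma-\ve/2}{n}\Big)L_{n-1}+\frac D{n^2}.
\end{equation}
Let $\hat U_n=U_n\one_{\{L_{n-1}\le\bar r,\ \chi_n\le n\}}$. We have $U_n\ge-L_{n-1}$ and $\P(\chi>n)\le\Lambda(u)/n\le\ve/(2n)$. Hence, on $\{L_{n-1}\le\bar r\}$,
\[
\E_{n-1}\hat U_n\le\E_{n-1}U_n+\frac{\ve}{2n}L_{n-1}.
\]
For $\kappa\ge1$, define $R_n=\sqrt{L_n+\kappa/n}$ and $X_n=\hat U_n/(2R_{n-1})$. On $\{L_{n-1}\le\bar r,\ \chi_n\le n\}$, the last two displays and \eqref{rec} give
\[
R_n^2\le\Big(1-\frac{\gamma-\ve}n\Big)R_{n-1}^2+\frac D{n^2}+\hat U_n-\E_{n-1}\hat U_n.
\]
Now use $R_n\le(R_n^2+R_{n-1}^2)/(2R_{n-1})$ and $R_{n-1}\ge n^{-1/2}$. Since $1-(\gamma-\ve)/(2n)\le(1-1/n)^\beta$ for large $n$, on the same event
\[
n^\beta R_n\le(n-1)^\beta R_{n-1}+Dn^{\beta-3/2}+n^\beta(X_n-\E_{n-1}X_n).
\]
Summing, we find a constant $D_1\ge2$ with the following property. If $L_{s-1}\le\bar r$ and $\chi_s\le s$ for all $N<s\le n$, then
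\begin{equation}\label{linear}
n^\beta R_n\le N^\beta\sqrt r+(D_1-1)n^{\beta-1/2}+\sum_{s=N+1}^ns^\beta(X_s-\E_{s-1}X_s).
\end{equation}
Large jumps are rare:
\begin{equation}\label{big}
\P(\exists n>N:\ \chi_n>n)\le\sum_{n>N}\P(\chi>n)\le\Lambda(N)\le\Lambda(u).
\end{equation}

\subsection{Step 2: Splitting the noise}

Let $S_n=\sqrt n\,R_{n-1}\ge\sqrt\kappa$. For $i\ge1$,
\[
\frac{\xi_{n,i}\eta_n^{1/2+c_i}L_{n-1}^{d_i}}{2R_{n-1}}\le\frac12\Big(\frac\gamma\lambda\Big)^{1/2+c_i}n^{-1/2}\Big(\frac{\chi_n}n\Big)^{1/p_i}S_n^{2d_i-1}.
\]
If $p_i=2$, then $d_i<1/2$ and $S_n^{2d_i-1}\le\kappa^{d_i-1/2}$. Choose $\kappa$ so large that these terms add up to at most $n^{-1}\ve\sigma\sqrt{\chi_n/(1+\E\chi)}$, and set
\[
\zeta_n=\frac\gamma{2\lambda}\xi_{n,0}+\ve\sigma\sqrt{\frac{\chi_n}{1+\E\chi}}.
\]
Then $\E_{n-1}\zeta_n^2\le(1+\ve)^2\sigma^2$ by Minkowski's inequality, and $\zeta_n\le D_0\sqrt{\chi_n}$ for a constant $D_0$.

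For the other terms, let $q>1/2$ be the minimum of $1$ and of all $1/p_i$ with $p_i<2$. Let $k=\max\{1,2d_1-1,\dots,2d_m-1\}$. Define $X_n'$ as the point of $[-\zeta_n/n,\zeta_n/n]$ closest to $X_n$, and put $X_n''=X_n-X_n'$. By \eqref{size},
\begin{equation}\label{split}
|X_n'|\le\frac{\zeta_n}n\one_{\{\chi_n\le n\}},\qquad |X_n''|\le Dn^{-1/2}\Big(\frac{\chi_n}n\Big)^qS_n^k\one_{\{\chi_n\le n\}}.
\end{equation}

\subsection{Step 3: The leading martingale}

Define $G_n=n^{1/2-\beta}\sum_{s=N+1}^ns^\beta(X_s'-\E_{s-1}X_s')$, with $G_N=0$.

\begin{lemma}\label{lem:G}
We have $\sup_n\E|G_n|^{2k}\le D$. Moreover, except with probability $\delta/2+D\Lambda(u)$,
\[
G_n\le(1+O(\ve))\sqrt{K\ell_n}\qquad\text{for all }n\ge N.
\]
\end{lemma}

\begin{proof}
By \eqref{split}, the summands in $G_n$ are bounded by $Dn^{\beta-1/2}$, and their conditional variances add up to at most $Dn^{2\beta-1}$. So \eqref{freedman} gives $\P(|G_n|>D(\sqrt x+x))\le2e^{-x}$, which proves the first claim.

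For the second, let $\theta=\ve^2K/D_0^2$ and $u_s=\theta s/\ell_s$. Write $X_s'=V_s+V_s'$, with $V_s=X_s'\one_{\{\chi_s\le u_s\}}$.

\emph{The part $V_s$.} Put $n_j=N(1+\ve)^j$ and consider the martingale $\sum_s s^\beta(V_s-\E_{s-1}V_s)$ up to time $n_{j+1}$. Its predictable variation is at most
\[
(1+\ve)^2\sigma^2\,\frac{(n_{j+1}+1)^{2\beta-1}}{2\beta-1}\le(1+O(\ve))\frac K2n_j^{2\beta-1}.
\]
Its $s$th increment is bounded by $2\ve\sqrt K\,s^{\beta-1/2}/\sqrt{\ell_s}$. For large $A$ this is increasing in $s$, by \eqref{ell}, so it is at most $2\ve\sqrt K\,n_{j+1}^{\beta-1/2}/\sqrt{\ell_{n_j}}$. Apply \eqref{freedman} with $x=(1+\ve)\ell_{n_j}$. Except with probability $e^{-x}$, the martingale is at most $(1+O(\ve))n^{\beta-1/2}\sqrt{K\ell_n}$ at all times $n\in[n_j,n_{j+1})$. For large $A$, the exceptional probabilities add up to at most
\[
\delta e^{-A}\sum_{j\ge0}\big(1+j\log(1+\ve)\big)^{-1-\ve}\le\delta/2.
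\]

\emph{The part $V_s'$.} Since $s^{\beta-1/2}\sqrt{\ell_s}$ is increasing, this part contributes at most $\sqrt{\ell_n}\,\Xi$ to $G_n$, where
\[
\Xi=\sum_{s>N}\sqrt{\frac s{\ell_s}}\big(|V_s'|+\E_{s-1}|V_s'|\big),\qquad
\E\,\Xi\le2D_0\,\E\Big[\sqrt\chi\sum_{s>N:\ u_s<\chi}\frac1{\sqrt{s\ell_s}}\Big].
\]
By \eqref{ell}, $u_s\ge u_N\ge u$ for large $C$, so the inner sum is empty unless $\chi>u$. If it is not empty, let $s_*$ be its last index. For $s\le s_*$ we have $\ell_s\ge\ell_{s_*}\sqrt{s/s_*}$. Hence the sum is at most $4\sqrt{s_*/\ell_{s_*}}\le4\sqrt{\chi/\theta}$. Thus $\E\,\Xi\le D\Lambda(u)$, and Markov's inequality gives $\Xi\le\ve\sqrt K$ except with probability $D\Lambda(u)$.
\end{proof}

We take $\ve$ so small that the factor $1+O(\ve)$ in Lemma~\ref{lem:G} is at most $2$.

\subsection{Step 4: The higher-order terms}

Define the increasing sequence $e_n=N^\beta\sqrt r+n^{\beta-1/2}$ and the $\F_{n-1}$-measurable events
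\[
E_n=\Big\{(n-1)^\beta R_{n-1}\le D_1e_n(1+G_{n-1}^+),\quad G_{n-1}\le2\sqrt{K\ell_n}\Big\}.
\]

\begin{lemma}\label{lem:rem}
Except with probability $\delta/2+D\Lambda(u)$,
\[
\Big|\sum_{s=N+1}^n\one_{E_s}s^\beta(X_s''-\E_{s-1}X_s'')\Big|\le\ve e_n\qquad\text{for all }n>N.
\]
\end{lemma}

\begin{proof}
Let $Y_n=\one_{E_n}n^\beta X_n''/e_n$. By summation by parts, it suffices to show that all partial sums of $Y_n-\E_{n-1}Y_n$ lie in $[-\ve/2,\ve/2]$.

On $E_n$ we have $S_n\le Dn^{1/2-\beta}e_n(1+G_{n-1}^+)$. Also $(n^{1/2-\beta}e_n)^{k-1}\le D$. This is trivial if $k=1$. If $k>1$, then some $d_i>1$, so $n^{1/2-\beta}e_n\le\sqrt{Nr}+1\le\sqrt H+1$. Therefore \eqref{split} gives
\begin{equation}\label{Y}
|Y_n|\le D\one_{E_n}(1+G_{n-1}^+)^k\min\{1,\chi_n/n\}^q.
\end{equation}

First consider $Y_n\one_{\{\chi_n\le u\}}$. On $E_n$, \eqref{ell} gives $(1+G_{n-1}^+)^k\le D\ell_N^{k/2}(n/N)^{k/(2A)}$. Take $A$ so large that $k/A\le q-1/2$, and put $\omega=\ell_N^{k/2}(u/N)^{q-1/2}$. These variables are then bounded by $D\omega$. Their conditional second moments add up to at most
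\[
D\ell_N^k\,u^{2q-1}\,\E\chi\sum_{n>N}(n/N)^{k/A}n^{-2q}\le D\omega^2.
\]
By \eqref{freedman} with $x=\ell_N$, their centered partial sums are bounded in absolute value by $D\omega\ell_N$, except with probability $2e^{-\ell_N}\le\delta/2$. Finally,
\[
\omega\ell_N\le\big((A+1)\log(1/\delta)\big)^{1+k/2}\big(C\log^C(1/\delta)\big)^{-(q-1/2)},
\]
so $D\omega\ell_N\le\ve/4$ for large $C$, uniformly in $\delta\le1/e$.

Next consider $Y_n\one_{\{\chi_n>u\}}$. We condition on $\F_{n-1}$ in \eqref{Y} and use the moment bound of Lemma~\ref{lem:G}:
\[
\sum_{n>N}\E\big[Y_n^2\one_{\{\chi_n>u\}}\big]\le D\,\E\Big[\one_{\{\chi>u\}}\sum_{n\ge1}\min\{1,\chi/n\}^{2q}\Big]\le D\Lambda(u).
\]
Here we used $\sum_{n\ge1}\min\{1,x/n\}^{2q}\le2qx/(2q-1)$. By Doob's maximal inequality, the centered partial sums of these variables lie in $[-\ve/4,\ve/4]$ except with probability $D\Lambda(u)$.
\end{proof}

\subsection{Step 5: Induction argument}

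Discard the exceptional events in \eqref{big} and in Lemmas~\ref{lem:G} and~\ref{lem:rem}. Their total probability is at most $\delta+C\Lambda(u)$ once $C$ is large. On the remaining event, we claim that for all $n\ge N$,
\begin{equation}\label{claim}
n^\beta R_n\le(1+\ve)N^\beta\sqrt r+n^{\beta-1/2}(D_1+G_n).
\end{equation}
Take $A$ so large that $D_1\le\ve\sqrt{KA}$. Then \eqref{claim} at time $n$ and Lemma~\ref{lem:G} give
\begin{equation}\label{final}
\sqrt{L_n}\le(1+\ve)\sqrt r\,(N/n)^\beta+(1+O(\ve))\sqrt{K\ell_n/n}.
\end{equation}
Since $\ell_n/n\le\ell_N/N\le(A+1)/C$ and $(1+\ve)^2r_0<\bar r$, this implies $L_n\le\bar r$ for large $C$.

The claim holds at $n=N$ by \eqref{linear}. Suppose that it holds at all times before $n$. For each $N<s\le n$, we then have $L_{s-1}\le\bar r$. Also, $E_s$ occurs, by \eqref{claim} at time $s-1$ and Lemma~\ref{lem:G}. So \eqref{linear} applies. The terms $X_s'$ contribute $n^{\beta-1/2}G_n$ to its last sum, and the terms $X_s''$ contribute at most $\ve e_n$ by Lemma~\ref{lem:rem}. This gives \eqref{claim} at time $n$. Hence \eqref{final} holds for all $n$, which proves the theorem. \hfill$\square$

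\section{Proof of Theorem \ref{converse}}

In every construction, \eqref{rec} is an equality with $C_1=1$. In this section, constants $D$ may depend on $r$.

\noindent\underline{\textit{Step 1: Structure of the schedule.}}
Let $y_0=r$ and $y_t=(1-\eta_t)y_{t-1}+\eta_t^2$. If $\limsup_t ty_t/\log\log t=\infty$, take $L_t=y_t$. We may therefore assume $y_t\le M\log\log t/t$ for some $M$ and all large $t$. By induction, $y_t\ge r/(t+1)$, because
\[
(1-\eta)\frac rt+\eta^2\ge\frac rt-\frac{r^2}{4t^2}\ge\frac r{t+1}.
\]
Since $1-\eta\ge e^{-2\eta}$ on $[0,1/2]$, we have $y_t\ge r\exp(-2\sum_{s\le t}\eta_s)$. Hence $\sum_{s\le t}\eta_s\ge\frac13\log t$ for large $t$.

Divide time into consecutive windows $W_j=(T_{j-1},T_j]$, with $T_0=0$ and $\sum_{s\in W_j}\eta_s\in[1,3/2]$. For large $j$,
\begin{equation}\label{window}
\log T_j\le5j,\qquad \prod_{s\in W_j}(1-\eta_s)\ge e^{-3}.
\end{equation}
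Within window $j$, write $T=T_j$ and $h=\log\log T$, and define
\[
I_j=\big\{s\in W_j:\ 1/(4T)\le\eta_s\le h^2/T\big\}.
\]
The smaller steps in $W_j$ add up to at most $1/4$. Since $\sum_{s\in W_j}\eta_s^2\le e^3y_T\le e^3Mh/T$, the larger ones add up to at most $e^3M/h$. So $\sum_{s\in I_j}\eta_s\ge1/2$ for large $j$. At all times not specified below, we set $U_s=\eta_s^2$.

\noindent\underline{\textit{Step 2: Case (i).}}
Choose $a'\ge a$ with $1/2<a'+b<1$, and let $U_s=\eta_s^2+\eta_s^{1+a'}L_{s-1}^b$ for all $s$. Then \eqref{mean} holds with the given term. Also, \eqref{size} holds with the exponent pairs $(3/2,0)$ and $(1/2+a',b)$, which obey Assumption~\ref{A2}. Since $L_{s-1}\ge y_{s-1}\ge r/T$ for $s\in W_j$,
\[
L_T\ge e^{-3}\sum_{s\in I_j}\eta_s(4T)^{-a'}(r/T)^b\ge T^{-a'-b}/D,
\]
which proves the claim.

\noindent\underline{\textit{Step 3: Case (ii).}}
If $c+d=1$, choose $\alpha>1$ such that $\omega:=\alpha(1-d)<1/2$. If $c+d<1$, take $\alpha=2$ and $\omega=0$. Put $\theta=h^{-\omega}/4$, and let $\epsilon_s$ be independent random signs. For large even $j$ and $s\in I_j$, set
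\[
U_s=\eta_s^2+\theta\sqrt{\eta_s}\,\epsilon_sL_{s-1},
\]
provided that $L_{s'}\le h^\alpha/T$ for all $T_{j-1}\le s'<s$. The process stays positive and $\E_{s-1}U_s=\eta_s^2$. At these times,
\[
\eta_s^cL_{s-1}^{d-1}\ge\tfrac14T^{1-c-d}h^{-\alpha(1-d)}\ge\theta,
\]
so the random part of $U_s$ is bounded in absolute value by $\eta_s^{1/2+c}L_{s-1}^d$.

If the level $h^\alpha/T$ is exceeded during $[T_{j-1},T)$, then $L_T\ge e^{-3}h^\alpha/T$ by \eqref{window}. Suppose that it is not. The preceding window has no random terms, so Cauchy--Schwarz gives $L_{T_{j-1}}\ge e^{-3}\sum_{s\in W_{j-1}}\eta_s^2\ge e^{-3}/T$. The bound $\log(1+x)\ge x-x^2$ for $x\ge-1/2$ then gives
\[
L_T\ge L_{T_{j-1}}e^{\theta\Gamma_j-5}\ge e^{\theta\Gamma_j-8}/T,\qquad \Gamma_j:=\sum_{s\in I_j}\sqrt{\eta_s}\,\epsilon_s.
\]
In both cases, $L_T\ge e^{-8}h^\alpha/T$ on the event $\{\Gamma_j\ge4\alpha h^\omega\log h\}$.

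This threshold is $o(\sqrt h)$. The variance of $\Gamma_j$ is at least $1/2$, and its summands are bounded by $h/\sqrt T$. By the Berry--Esseen theorem, the event has probability at least
\[
e^{-o(h)}-Dh/\sqrt T\ge1/\log T\ge1/(5j).
\]
These events are independent, so almost surely infinitely many occur. Since $\alpha>1$, the claim follows.

\noindent\underline{\textit{Step 4: Case (iii).}}
For large $j$ and $s\in I_j$, let $J_s$ be independent Bernoulli variables with mean $\eta_s/\log T$, and set $U_s=\eta_s^2+J_sh^2/T$. Since $1/T\le4\eta_s$, we have $\E_{s-1}U_s\le2\eta_s^2$. The jump equals $\xi_s\eta_s^{1/2+c}L_{s-1}^d$, where $L_{s-1}\ge r/T$ gives $\xi_s\le DJ_sh^2T^{1/p}$. As $p\le2$,
\[
\xi_s^p\le Dh^4T\,J_s,\qquad \P(J_s=1)\le\frac{h^2}{T\log T}.
\]
If we begin at a sufficiently large $j$, it follows that $\E_{s-1}\xi_s^p\le1$. It also follows that $\P_{s-1}(\xi_s^p>x)\le(\log\log x)^7/(x\log x)$ for all $x$ above an absolute constant. This gives the required $\chi$.

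Finally, $\sum_{s\in I_j}\P(J_s=1)\ge1/(10j)$, so almost surely infinitely many windows contain a jump. At the end of each such window, $L_T\ge e^{-3}h^2/T$. \hfill$\square$

\section{Proof of Theorem \ref{lower}}

By rescaling, assume $\mu=1$. It suffices to treat symmetric noise. Indeed, if $\sigma^2=\infty$, the difference of two independent copies of $\{x_t\}$ follows the same recursion, with symmetric noise of infinite variance and an initial value with bounded density. The two copies then have probability zero of both having a finite limit superior, and by independence so does each.

\begin{lemma}\label{lem:md}
Let $Z_i$ be i.i.d.\ and symmetric, and let $0<\tau^2<\E Z_1^2$ and $0<\ve<1/4$. For all large $T$, and all weights $w_1,\dots,w_T\ge0$ with $\sum_iw_i\ge1-\ve$,
\[
\P\Big(\sum_iw_iZ_i\ge(1-3\ve)\tau\sqrt{2h/T}\Big)\ge\frac1{\log T},\qquad h=\log\log T.
\]
\end{lemma}

\begin{proof}
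Choose $b$ such that $\bar Z_i=Z_i\one_{\{|Z_i|\le b\}}$ has variance at least $\tau^2$. For any set $I$ of indices, symmetry gives $\P(\sum_iw_iZ_i\ge x)\ge\frac12\P(\sum_{i\in I}w_i\bar Z_i\ge x)$.

Suppose that the weights exceeding $h^2/T$ add up to at least $\ve$. Then $S=\sum_iw_i\bar Z_i$ has variance at least $\tau^2\ve h^2/T$, and $\E S^4\le(3+b^2/\tau^2)(\E S^2)^2$. By the Paley--Zygmund inequality and symmetry, $S\ge\frac12\tau h\sqrt{\ve/T}$ with probability bounded away from zero. This suffices for large $T$.

Otherwise, let $I=\{i:w_i\le h^2/T\}$. Then $\sum_{i\in I}w_i\ge1-2\ve$, so $\sum_{i\in I}w_i^2\ge(1-2\ve)^2/T$. By the Berry--Esseen theorem, $\sum_{i\in I}w_i\bar Z_i$ reaches the threshold with probability at least
\[
1-\Phi\Big(\frac{1-3\ve}{1-2\ve}\sqrt{2h}\Big)-O\big(h^2/\sqrt T\big).
\]
This exceeds $2e^{-h}=2/\log T$ for large $T$.
\end{proof}

Suppose first that $\sum_{s\le t}\eta_s\le\frac18\log t$ for infinitely many $t$. At these times, the coefficient of $x_0$ in $x_t$ is at least $t^{-1/4}$. Since $x_0$ has a bounded density, $\P(|x_t|\le t^{-1/3})=O(t^{-1/12})$. So almost surely $|x_t|>t^{-1/3}$ infinitely often, and the limit superior is infinite.

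Otherwise, divide time into windows $(T_{j-1},T_j]$ whose steps add up to a number in $[B,B+1/2]$, where $B=\log(1/\ve)$. Then $\log T_j=O(j)$, and
\[
x_{T_j}=\pi_jx_{T_{j-1}}-\sum_{T_{j-1}<s\le T_j}w_sZ_s,
\]
where $\pi_j\le\ve$ is the product of the factors $1-\eta_s$ over the window. The weights $w_s$ are nonnegative and add up to $1-\pi_j$. By Lemma~\ref{lem:md} and symmetry, conditionally on $\F_{T_{j-1}}$,
\[
|x_{T_j}|\ge(1-3\ve)\tau\sqrt{2\log\log T_j/T_j}
\]
with probability at least $1/\log T_j$. These probabilities are not summable. By L\'evy's conditional Borel--Cantelli lemma, the inequality holds infinitely often almost surely. Let $\ve\downarrow0$ and $\tau\uparrow\sigma$. \hfill$\square$

\appendix
\section{Technical proofs}

\subsection*{Proof of Corollary \ref{cor:as}}

Decrease $\bar r$ so that $\gamma':=\gamma\lambda/C_1>1$. With $n=t+N$, the steps are $\gamma'/(\lambda n)$. Let $K'$ be the corresponding constant in Theorem~\ref{main}.

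Fix a large $n_1$, and let $\Omega_n=\{L_s\le\bar r\text{ for }n_1\le s\le n\}$. Inequality \eqref{drift} uses only that $n$ is large. It shows that $v_n=\E[L_n\one_{\Omega_n}]$ satisfies $v_n\le(1-g/n)v_{n-1}+D/n^2$ for some $g>1$. By induction, $v_n\le D'/n$, with $D'$ depending on $n_1$. Hence $\P(\Omega_\infty\cap\{L_n>H/n\})\le D'/H$.

Apply Theorem~\ref{main} to the process restarted at a large time $N'$, with $r=H/N'$. The first term in \eqref{bound} is $o(t^{-1/2})$, so
\[
\P\Big(\Omega_\infty\cap\Big\{\limsup_t\frac{tL_t}{\log\log t}>(1+\ve)^2K'\Big\}\Big)\le\frac{D'}H+\delta+C\Lambda\Big(\frac{N'}{C\log^C(1/\delta)}\Big).
\]
Let $N'\to\infty$, then $H\to\infty$ and $\delta\to0$, and then $\ve\to0$. The events $\Omega_\infty$ cover $\{L_t\to0\}$ as $n_1$ varies. Finally, $K'$ tends to the stated constant as $\bar r\to0$. \hfill$\square$

\subsection*{Proof of Proposition \ref{prop:oja}}

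Write $\Pi=\Pi_{t-1}$, $L=L_{t-1}$, $X=X_t$ and $\eta=\eta_t$, and put $W=2X^\top(I-\Pi)P\Pi X$. We first show that
\begin{equation}\label{oja-step}
L_t\le L+\eta W+3\eta^2\|X\|^4.
\end{equation}
This is clear if $\Pi X=0$. Otherwise, set $y=\|\Pi X\|$, $v=\Pi X/y$ and $s=\|Pv\|^2$. Vectors of the current subspace that are orthogonal to $v$ are orthogonal to $X$, so the update fixes them. It sends $v$ to $v+\eta yX$, which is still orthogonal to them. Since $W=2y\langle Pv-sv,X\rangle$, we get
\[
L_t-L=\frac{\eta W+\eta^2y^2(\|PX\|^2-s\|X\|^2)}{1+M},\qquad M=2\eta y^2+\eta^2y^2\|X\|^2.
\]
Now $\|Pv-sv\|^2=s(1-s)\le1/4$, so $|W|\le\|X\|^2$. Also, $M/(1+M)\le1-(1+\eta\|X\|^2)^{-2}\le2\eta\|X\|^2$. These bounds give \eqref{oja-step}.

Let $B=P\Pi(I-P)$. Then $BB^\top=P\Pi P-(P\Pi P)^2$, so $L-L^2\le\|B\|_F^2\le L$. The diagonal blocks of $(I-\Pi)P\Pi$ with respect to $P$ and $I-P$ are $BB^\top$ and $-B^\top B$. Since $\Sigma$ commutes with $P$,
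\[
\E_{t-1}W=2\tr(\Sigma BB^\top)-2\tr(\Sigma B^\top B)\le-2\rho\|B\|_F^2\le-2\rho(L-L^2).
\]
Moreover, $(I-\Pi)P\Pi=B+P\Pi P-\Pi P\Pi$, and both $P\Pi P$ and $\Pi P\Pi$ are positive semidefinite with trace $L$. Hence $|W|\le2|X^\top BX|+2L\|X\|^2$. The proposition follows with
\[
U_t=\eta W+2\rho\eta L+3\eta^2\|X\|^4,\qquad \xi_{t,0}=2|X^\top BX|/\sqrt L,
\]
where $\xi_{t,0}=0$ if $L=0$. \hfill$\square$

\end{document}
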